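# Doublet-Triplet Splitting in SU(5) and SO(10) from Locality Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The doublet-triplet splitting problem of supersymmetric SU(5) and SO(10) can be solved by the geometry of one extra dimension, with the unified group broken by ordinary Higgs fields. The two Higgs doublets sit on opposite sides of a region of the bulk which has enough mass partners for the color triplets but one too few for the doublets. We show that for generic brane superpotentials, including operators of arbitrarily high dimension, there is a supersymmetric vacuum whose massless spectrum is exactly that of the Minimal Supersymmetric Standard Model. The SU(5) model assumes only matter parity. The SO(10) model assumes no internal symmetry besides the gauge group, and its matter parity follows from the geometry. The pseudo-Goldstone version of splitting by locality does not extend to either group. In the SU(5) model the geometry also gives hierarchical charged fermion masses with large lepton mixing.

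## 1 Introduction

A family of quarks and leptons fills the $\mathbf{10}+\bar{\mathbf 5}$ of SU(5), or a single $\mathbf{16}$ of SO(10), and the gauge couplings of the Minimal Supersymmetric Standard Model (MSSM) meet near $10^{16}$ GeV. A unified theory built on these facts must keep two Higgs doublets light while making their color triplet partners superheavy. A satisfactory explanation has to survive the addition of every operator that the theory allows.

Cheng [1] showed that locality can provide such an explanation. His model uses the pseudo-Goldstone mechanism [2] in SU(6). An adjoint and a $\mathbf 6+\bar{\mathbf 6}$ live on different branes, so the Higgs superpotential has an SU(6)$\times$SU(6) symmetry, and one pair of Goldstone doublets is left uneaten. The only symmetry imposed by hand is matter parity. Later five-dimensional versions keep the SU(6) structure [3].

The limitation of this approach is the gauge group. The Goldstone modes of $G\times G$ have the quantum numbers of generators of $G$, and the adjoints of SU(5) and SO(10) contain no Higgs doublet. For regular embeddings, only SU(6) and its trivial extensions avoid light triplets [4], and in $E_6$ additional light multiplets remain [5]. A different pseudo-Goldstone construction exists in SO(10), but it uses a U(1)$\times Z_4^R$ symmetry and leaves colored states near $10^8$ GeV [6].

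For SU(5) and SO(10) one may turn to the missing partner mechanism [7]. The $\mathbf{50}$ of SU(5) contains a color triplet and no doublet, so mixing the Higgs fields $H(\mathbf 5)$ and $\bar H(\bar{\mathbf 5})$ with a $\mathbf{50}+\overline{\mathbf{50}}$ makes only the triplets heavy. The $\mathbf{126}$ can play the same role in SO(10) [8]. The difficulty is that the direct mass term $H\bar H$ is gauge invariant. Models that are stable to all orders forbid it with an extra symmetry such as an anomalous U(1) [8, 9]. Stable missing-vev models also use extra symmetries [10], and orbifold SU(5) uses an $R$ symmetry [11]. Models based on wave function overlaps need adjusted profiles or a restricted choice of couplings [12].

It is known that separating the two doublets in the extra dimensions suppresses their mass term [13]. This has been used where flux or boundary conditions already remove the triplets. With complete multiplets the triplets are separated too, and they must still become heavy.

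Here we let the missing partner fields be the only Higgs-sector link between the two sides, apart from adjoints. In Section 2 we show that this gives exactly the MSSM spectrum for generic couplings, in both SU(5) and SO(10). In SO(10) we also remove the assumption of matter parity. To our knowledge this is the first SO(10) model in which the splitting and matter parity both hold to all orders with no symmetry imposed besides the gauge group and supersymmetry.

A second issue is flavor. The model of Ref. [1] was aimed at the vacuum oscillation solution of the solar neutrino problem, which has since been excluded [14]. It also allows the proton decay operator $\mathbf{15}\,\mathbf{15}\,\mathbf{15}\,\bar{\mathbf 6}\,H$ with no family-dependent suppression. We address both points for SU(5) in Section 3.

## 2 Doublet-triplet splitting from locality

We work on a flat interval with branes at fixed points $y_p$. The vector multiplet of $G$ fills the interval, and its boundary conditions preserve all of $G$. Every field is therefore a complete multiplet.

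Each hypermultiplet $(\Phi,\Phi^c)$ occupies one segment between adjacent branes. At each end of the segment, one of its two chiral superfields is even and can appear in the brane superpotential $W_p$. We write $(++)$ if $\Phi$ is even at both ends, and $(+-)$ if $\Phi$ is even at the left end and $\Phi^c$ at the right end. Brane operators with odd fields or $y$ derivatives can be removed by the equations of motion.

The two models are defined in Table 1.

| Location | SU(5) model | SO(10) model |
|---|---|---|
| Brane 0 | absent | $\bar C_0,\bar C_1,\bar C_2\,(\overline{\mathbf{16}})$, $C_0\,(\mathbf{16})$ |
| Left segment | absent | $H_L(\mathbf{10})_{++}$, $2\times\mathbf{45}_{+-}$, $\mathbf{126}_{+-}$ |
| Brane 1 | $H(\mathbf 5)$, $N_i(\mathbf 1)$ | no fields |
| Central segment, Higgs | $\Sigma(\mathbf{24})_{++}$, $\Delta(\overline{\mathbf{50}})_{+-}$ | $\Sigma,\Sigma'(\mathbf{45})_{++}$, $\Delta(\mathbf{126})_{+-}$ |
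| Central segment, matter | $\psi_i(\mathbf{10})_{++}$, $\bar\phi_i(\bar{\mathbf 5})_{++}$ | $\Psi_i(\mathbf{16})_{++}$ |
| Brane 2 | $\bar H(\bar{\mathbf 5})$ | no fields |
| Right segment | $\bar\xi_1,\bar\xi_2(\overline{\mathbf{10}})_{+-}$ | $H_R(\mathbf{10})_{++}$, $2\times\mathbf{45}_{+-}$, $\mathbf{126}_{+-}$ |
| Brane 3 | no fields | $C_1,C_2\,(\mathbf{16})$ |

*Table 1: Field content in order along the interval, with $i=1,2,3$. Branes without fields of their own still carry a general superpotential. In the SU(5) model, $\bar\xi_a$ and $N_i$ are needed only for fermion masses.*

The SO(10) model has no localized gauge anomalies. In the SU(5) model they sum to zero and are canceled by bulk Chern-Simons terms [15]. In SU(5) we impose a matter parity under which $\psi,\bar\phi,\bar\xi,N$ are odd. In SO(10) we impose nothing.

Let $G_{\rm SM}$ denote the Standard Model gauge group. We will show the following.

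> *Fix the bulk masses, and let each $W_p$ be the most general allowed polynomial of degree at most $d$, for any sufficiently large $d$. For all couplings outside a proper algebraic subset, each model has a supersymmetric vacuum with gauge group $G_{\rm SM}$ and unbroken matter parity. Its massless chiral multiplets are exactly three families and one pair of Higgs doublets.*

**Matter parity in SO(10).** On the central segment and on branes 1 and 2, the only spinorial fields are the matter hypermultiplets $\Psi_i$. The element $-1$ of the center of Spin(10) therefore forces every local operator there to be even in the matter fields. The matter fields appear nowhere else, so $\Psi_i\to-\Psi_i$ is a symmetry of the whole action.

In four dimensions a vacuum expectation value (vev) of a $\mathbf{16}$ spoils this familiar argument [16]. Here the Higgs spinors never meet the matter spinors, so their vevs leave the parity intact. In both models we set the matter vevs to zero, and the Higgs sector can be studied by itself.

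**Reduction to a finite problem.** In four-dimensional superfields [17] the superpotential is

$$
W=\sum_\Phi\int dy\,\Phi^c(\partial_y+m_\Phi-\chi)\Phi-\sum_{(+-)}\Phi^c\Phi\big|_{\text{right end}}+\sum_pW_p , \tag{1}
$$

where $\chi$ is the adjoint chiral field of the vector multiplet. Five-dimensional supersymmetry allows no other bulk superpotential.

Supersymmetric vacua are solutions of the $F$-term equations modulo complexified gauge transformations, provided the $D$-terms can be made to vanish on the orbit [18]. We check the $D$-terms below. Massless chiral multiplets are solutions of the linearized $F$-term equations modulo gauge directions. Their number is independent of the Kähler metric.

On an interval we can gauge $\chi$ to zero, which leaves the constant gauge transformations. The bulk equations then give $\Phi\propto e^{-my}$ and $\Phi^c\propto e^{my}$. On a segment of length $\ell$ between branes $p$ and $p+1$, the boundary equations are

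$$
\Phi^c(y_p)=\frac{\partial W_p}{\partial\Phi},\qquad
\begin{cases}
\Phi^c(y_{p+1})=-\partial W_{p+1}/\partial\Phi & (++),\\[2pt]
\Phi(y_{p+1})=\partial W_{p+1}/\partial\Phi^c & (+-).
\end{cases} \tag{2}
$$

These are the $F$-term equations of a four-dimensional superpotential built by two rules:

- A $(++)$ hypermultiplet gives one field $\Phi$. It enters $W_p$ as $\Phi$ and $W_{p+1}$ as $e^{-m\ell}\Phi$.
- A $(+-)$ hypermultiplet gives a field $\Phi$ entering $W_p$, a field $\bar\Phi=\Phi^c(y_{p+1})$ entering $W_{p+1}$, and the term $-e^{-m\ell}\bar\Phi\Phi$.

The equation of $\chi$, $\sum\Phi^cT^a\Phi=0$, adds nothing. Its left side is constant on each segment. By the other equations and the invariance of the $W_p$, it is continuous across the branes and vanishes at the ends. The reduction is thus exact, with no truncation of the Kaluza-Klein towers.

**The doublets stay massless.** Let $f_L$ and $f_R$ be the reduced Higgs-sector fields to the left and right of the central segment. Let $b_L$ and $b_R$ be the central Higgs fields that are even on branes 1 and 2. Both contain the adjoints, while $\Delta$ is only in $b_L$ and $\bar\Delta$ only in $b_R$. Then

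$$
W=W_L(f_L,b_L)+W_R(f_R,b_R)+M\bar\Delta\Delta ,\qquad M\neq0 . \tag{3}
$$

Take any vacuum that preserves $G_{\rm SM}$ and matter parity, and let $n_\rho$ count the copies of a complex $G_{\rm SM}$ representation $\rho$. The $\rho$ components of $f_L$ can have mass terms only with the $\bar\rho$ components of $f_L$ and $b_L$. The mass matrix therefore has at least

$$
\nu_\rho=n_\rho(f_L)-n_{\bar\rho}(f_L)-n_{\bar\rho}(b_L) \tag{4}
$$

null vectors of type $\rho$ lying entirely in $f_L$, whatever the functions $W_L$ and $W_R$ are. The same holds on the right. Vector-like brane fields cancel in Eq. (4), so they may be added freely.

Write $D=(\mathbf 1,\mathbf 2)_{1/2}$ and $T=(\mathbf 3,\mathbf 1)_{-1/3}$. In SU(5), $f_L=H$, and $b_L$ contains one $\bar T$ and no $\bar D$. Hence $\nu_D=1$ and $\nu_T=0$.

For SO(10) we use the decompositions under SU(5)$\times$U(1)$_X$ [19]:

$$
\begin{aligned}
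\mathbf{10}&=\mathbf 5_2+\bar{\mathbf 5}_{-2},\qquad \mathbf{16}=\mathbf 1_{-5}+\bar{\mathbf 5}_3+\mathbf{10}_{-1},\\
\mathbf{45}&=\mathbf 1_0+\mathbf{10}_4+\overline{\mathbf{10}}_{-4}+\mathbf{24}_0,\\
\mathbf{126}&=\mathbf 1_{-10}+\bar{\mathbf 5}_{-2}+\mathbf{10}_{-6}+\overline{\mathbf{15}}_6+\mathbf{45}_2+\overline{\mathbf{50}}_{-2}.
\end{aligned} \tag{5}
$$

The set $f_L$ is self-conjugate apart from two $\overline{\mathbf{16}}$'s. The $\mathbf{126}$ has one $\bar D$, in the $\bar{\mathbf 5}$, and two $\bar T$'s, in the $\bar{\mathbf 5}$ and $\overline{\mathbf{50}}$. Hence

$$
\nu_D=2-1=1,\qquad \nu_T=2-2=0 . \tag{6}
$$

Each model thus has a massless $h_u$ on the left and, by the conjugate count, a massless $h_d$ on the right. They cannot be eaten, since no generator has their quantum numbers.

It remains to show that the vacuum exists and that no other Higgs-sector state is massless. We do this for one choice of couplings and then extend it to generic couplings.

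**An SU(5) vacuum.** Represent $\Delta^{ab,cd}$ by a tensor with the symmetries of the Riemann tensor, and take

$$
W_1=m_\Sigma\,{\rm tr}\,\Sigma^2+\lambda\,{\rm tr}\,\Sigma^3+\lambda_1\epsilon_{abcde}\,\Sigma^a_f\Sigma^b_g\,\Delta^{fg,cd}H^e . \tag{7}
$$

Let $W_2$ be the conjugate of the last operator, with coefficient $\lambda_2$.

As in minimal SU(5), there is a vacuum $\Sigma=v\,{\rm diag}(2,2,2,-3,-3)$ in which all uneaten components of $\Sigma$ are massive. By the cyclic identity, the coefficient of the triplet component $H^1$ is

$$
4\lambda_1v^2\left[13\,\Delta^{23,45}-12\left(\Delta^{24,53}+\Delta^{25,34}\right)\right]=100\,\lambda_1v^2\Delta^{23,45}. \tag{8}
$$

Up to nonzero numerical factors, the triplet mass matrix is then

$$
\begin{pmatrix}0&\lambda_1v^2\\ \lambda_2v^2&M\end{pmatrix}, \tag{9}
$$

which is nonsingular. The rest of $\Delta$ and $\bar\Delta$ has mass $M$. Only the doublets remain.

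**Available brane couplings.** For SO(10) we avoid Clebsch-Gordan coefficients by using a special case of Luna's slice theorem [20]. Suppose the fields on a brane span $V=\mathfrak g\oplus V'$, where $\mathfrak g$ is an adjoint $\Sigma$. Let $a$ be a Cartan element with centralizer $K$. Then for any $K$-invariant polynomial $w$ on $\mathfrak k\oplus V'$, there is a $G$-invariant polynomial on $V$ whose restriction agrees with $w$ to any prescribed order in $\Sigma-a$.

To see this, take all groups complex. The orbit $O=G\cdot a$ is closed because $a$ is semisimple. The map $G\times_K(\mathfrak k\oplus V')\to V$, $(g,x)\mapsto gx$, takes $G\times_K(\{a\}\times V')$ isomorphically onto $O\times V'$. Its differential is invertible there, since $\mathfrak g=\mathfrak k\oplus[\mathfrak g,a]$. It therefore identifies the Taylor expansions about these two subvarieties to any finite order.

Thus $w$ defines an invariant element of $\mathbb C[V]/I^n$ for each $n$, where $I$ is the ideal of $O\times V'$. Choosing a polynomial representative and averaging it over the compact group gives the required invariant.

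**An SO(10) vacuum.** On branes 1 and 2, first keep only the bilinears that join each outer $(+-)$ hypermultiplet to the corresponding central field. By the second rule above, these give terms $\bar\Phi\,(b-e^{-m\ell}\Phi)$ on the left and their mirror images on the right. Each such pair $\Phi,\bar\Phi$ is massive and can be eliminated exactly. After a rescaling, $W_0$ depends directly on $\Sigma,\Sigma',\Delta$, and $W_3$ on $\Sigma,\Sigma',\bar\Delta$.

Choose $a$ with centralizer $K=G_{\rm SM}\times{\rm U(1)}_X$, and fix the gauge $\Sigma\in\mathfrak k$. This removes all Goldstone multiplets except that of U(1)$_X$. We may now choose any $K$-invariant functions $w_0$ and $w_3$ on the end branes.

Denote the $G_{\rm SM}$ singlets in $C_k,\bar C_k,\Delta,\bar\Delta$ by $c_k,\bar c_k,\delta,\bar\delta$. Their $X$ charges are $-5,5,-10,10$. Let $\sigma_\alpha$ and $\sigma'_\alpha$, $\alpha=1,2$, be the singlets in $\Sigma$ and $\Sigma'$. In units of the unification scale, take

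$$
\begin{aligned}
w_0&\supset\sum_\alpha\left[(\sigma_\alpha-a_\alpha)^2+\sigma_\alpha'^2\right]+(\bar c_0c_0-1)^2+c_0^2(\bar c_1^2+\bar c_2^2)-M\delta\,\bar c_0^2,\\
w_3&\supset(\bar\delta c_1^2-1)^2+\bar\delta c_2^2 .
\end{aligned} \tag{10}
$$

Fix U(1)$_X$ by $\bar c_0=1$ and add the bulk term $M\delta\bar\delta$. The charged singlets then have the superpotential

$$
(c_0-1)^2+c_0^2(\bar c_1^2+\bar c_2^2)+M\delta(\bar\delta-1)+(\bar\delta c_1^2-1)^2+\bar\delta c_2^2 . \tag{11}
$$

It has a critical point at $c_0=\bar\delta=c_1=1$, with the other charged singlets zero. Using $\bar\delta c_1^2-1$ as a coordinate in place of $c_1$ shows that the Hessian is nonsingular. All uneaten singlets are massive, and the unbroken gauge group is $G_{\rm SM}$.

Every state satisfies $X+6Y\equiv0 \pmod 5$, so any $G_{\rm SM}$-invariant bilinear has an $X$ charge divisible by 5. It can be made $K$-invariant with powers of $c_0$ or $\bar c_0$ on brane 0, and of $c_1$ or $\bar\delta c_1$ on brane 3. These factors equal 1 in the vacuum, and we suppress them. For the non-singlets, take

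$$
\begin{aligned}
w_0\supset{}&\overline{\mathbf{10}}_{\bar C_1}\mathbf{10}_{\Sigma'}+\overline{\mathbf{10}}_{\bar C_2}\mathbf{10}_\Delta+\mathbf 5_{\bar C_2}\bar{\mathbf 5}_\Delta+T_{\bar C_1}\bar T_{\Delta(\overline{\mathbf{50}})}\\
&+\bar T_{H_L}T_{H_L}+\bar D_{H_L}\left(D_{H_L}-D_{\bar C_1}\right).
\end{aligned} \tag{12}
$$

Let $w_3$ contain the conjugate terms, with $\bar C_k\to C_k$, $\Delta\to\bar\Delta$ and $H_L\to H_R$. On brane 0 we also pair the non-singlets of $C_0$ with those of $\bar C_0$, and give masses to the non-singlets in $\Sigma\in\mathfrak k$ and in $\mathbf{24}_{\Sigma'}$.

The mass matrix now splits into blocks:

- The first term of Eq. (12) and its conjugate give Dirac masses to the tens in $\bar C_1$, $C_1$ and $\Sigma'$. A second adjoint is needed here because the tens in $\Sigma$ are eaten.
- Each of the next three terms forms, with its conjugate and $M\bar\Delta\Delta$, a block $\begin{pmatrix}0&1\\1&M\end{pmatrix}$ of determinant $-1$.
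- The other non-singlets of $\Delta$ and $\bar\Delta$ have mass $M$, and the triplets of $H_L$ and $H_R$ are massive.
- The last term leaves one massless doublet $h_u$, along $D_{H_L}=D_{\bar C_1}$. Its conjugate leaves $h_d$.

This accounts for every Higgs-sector field. Since $h_u$ and $h_d$ have components in $H_L$ and $H_R$, they reach branes 1 and 2 and can couple to matter.

In the matter sector, the operator $\bar\Delta\Psi_i\Psi_j$ on brane 2 makes the right-handed neutrinos heavy, because $\bar\delta\ne0$. In SU(5) the $N_i$ have Majorana masses, and each $\bar\xi_a$ pairs with a ten. Exactly three families remain in either model.

**Generic couplings.** Make a small change in all the couplings of either example, including those on branes 1 and 2. The gauge-fixed singlet Hessian is nonsingular, so the solution persists by the implicit function theorem. The $F$-terms of non-singlets and of matter fields vanish by symmetry. The ranks of the mass matrices cannot fall under a small change, and by Eq. (4) the doublet rank cannot rise. The good couplings therefore include an open set.

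The good couplings are also the projection of a set defined by polynomial equations and inequations in the couplings and vevs. These conditions are $dW=0$, the rank conditions, the condition that $\Sigma$ keeps its centralizer, and, in SO(10), $c_0\bar c_0\neq0$. By Chevalley's theorem such a projection is constructible, that is, a finite union of locally closed algebraic sets. A constructible set with nonempty interior contains the complement of a proper algebraic subset. The special forms of Eqs. (7), (10) and (12) thus involve no tuning.

**$D$-terms.** In SU(5) all vevs are proportional to hypercharge, so the $D$-terms vanish. In SO(10) the adjoint vevs commute and all vevs have $Y=0$, so only the $X$ component can be nonzero.

Apply a complexified U(1)$_X$ transformation with real parameter $t(y)$. For canonical kinetic terms, the $D$-term equation is the stationarity condition of

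$$
\int dy\Big[\gamma\,t'^2+\sum_{\rm bulk}|\varphi(y)|^2e^{X_\varphi t(y)}\Big]+\sum_{\rm brane}|\varphi|^2e^{X_\varphi t(y_p)},\qquad\gamma>0 . \tag{13}
$$

This functional is strictly convex. The oppositely charged vevs $c_0$ and $\bar c_0$ bound $t(y_0)$, and the gradient term then bounds $t$ everywhere. There is a unique minimum, which small corrections to the Kähler potential only displace.

This establishes the result stated after Table 1. By the non-renormalization theorem it holds to all orders in perturbation theory.

**The $\mu$ term.** No symmetry forbids $h_uh_d$, so loops that span the central segment can generate it in the Kähler potential. To estimate the size, keep in SU(5) the lightest color octet of $\Sigma$, with mass $m_8$, and the lightest $(\mathbf 8,\mathbf 2)$ of $\Delta$, with mass $M_8$. Let their couplings be $\lambda_uh_u\Delta\Sigma+\lambda_dh_d\bar\Delta\Sigma$.

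The one-loop Kähler potential for a mass matrix $\mathcal M$ is $-\frac1{32\pi^2}{\rm Tr}\,\mathcal M^\dagger\mathcal M\,[\ln(\mathcal M^\dagger\mathcal M/\Lambda^2)-1]$ [21]. Expanding it to second order in the doublets gives

$$
\delta K=\kappa\,h_uh_d+{\rm h.c.},\qquad
\kappa=-\frac{\lambda_u\lambda_d}{2\pi^2}\,\frac{M_8^*m_8^*}{|M_8|^2-|m_8|^2}\ln\frac{|M_8|^2}{|m_8|^2}. \tag{14}
$$

Other heavy states add similar terms. After supersymmetry breaking one expects $|\mu|\sim|\kappa|\,m_{3/2}$ [22], a loop factor below the gravitino mass.

**The assumption on the bulk.** As in Ref. [1], the bulk spectrum is part of the definition of the model. An extra Higgs-like doublet at the cutoff $M_*$, crossing a central segment of length $r$, would give $\mu\sim M_*e^{-M_*r}$. A spinor crossing an outer segment would similarly violate the SO(10) matter parity.

Naive dimensional analysis [23] limits the length occupied by the large Higgs multiplets to roughly $30/M_*$ in SU(5) and $15/M_*$ in SO(10). We therefore assume that such states are absent, and do not rely on the exponential.

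## 3 Fermion masses

Up-type Yukawa couplings arise on brane 1, and down-type and charged lepton couplings on brane 2. The adjoint is present on both branes, so every $K$-invariant coupling is available, with $K=G_{\rm SM}$ in the SU(5) model. The operators

$$
Q_iu^c_jh_u,\qquad L_i\nu^c_jh_u,\qquad Q_id^c_jh_d,\qquad L_ie^c_jh_d \tag{15}
$$

are $K$-invariant when the doublets are taken from $H,\bar H$ or from $H_L,H_R$. (In SU(5), $\nu^c_i=N_i$.) Their four coefficient matrices and the Majorana mass matrix are thus independent parameters. Both models can reproduce any fermion masses and mixings with no further fields.

In the SO(10) model the hierarchies are inputs. In the SU(5) model they can come from bulk profiles, as in Refs. [24]. The rest of this section gives order-of-magnitude estimates for that model, with brane couplings of comparable size in all family directions.

Take the $\psi_i$ to be flat on the central segment. Let the right segment have length $\ell$, and let $\bar\xi_a$ have bulk masses $m_a>0$. Brane 2 contains the terms $u_{ai}\bar\xi_a\psi_i$. By Eq. (2), the massless modes continue into the right segment through the partners $\xi_a$ of $\bar\xi_a$:

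$$
\xi_a(y)=u_{ai}\psi_i\,e^{m_a(y-y_2)} . \tag{16}
$$

Their kinetic term is

$$
r\Big[\sum_i|\psi_i|^2+\sum_{a=1,2}\frac{|u_{ai}\psi_i|^2}{\epsilon_a^2}\Big],\qquad \frac1{\epsilon_a^2}=\frac{e^{2m_a\ell}-1}{2m_ar}. \tag{17}
$$

A unitary rotation sets $u_{12}=u_{13}=u_{23}=0$. For $\epsilon_1\ll\epsilon_2\ll1$, canonical normalization then attaches a factor $\epsilon_i$ to each $\psi_i$ on branes 1 and 2, with $\epsilon_3=1$.

Give the $\bar\phi_j$ comparable positive bulk masses $m'_j$. They have similar values on brane 1, and are suppressed on brane 2 by $\eta_j=e^{-m'_jr}$.

**Up-type quark masses.** We have $(\lambda_U)_{ij}\sim\lambda_t\epsilon_i\epsilon_j$. The top coupling carries the same volume factor as the squared gauge coupling, so the two can naturally be of the same size.

**Down-type quark and charged lepton masses.** We have $(\lambda_D)_{ij}\sim(\lambda_E)_{ji}\sim\epsilon_i\eta_j$. The factor $\eta_3$ makes the bottom and tau couplings small at small $\tan\beta$. Insertions of $\Sigma$ distinguish the two matrices, by factors of order one if $\langle\Sigma\rangle$ is not far below the cutoff.

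Table 2 uses

$$
\epsilon_1=0.004,\qquad\epsilon_2=0.05,\qquad\eta_1/\eta_2=0.2,\qquad\eta_2/\eta_3=0.6 . \tag{18}
$$

For $\ell\simeq r$ and $\eta_3\simeq0.02$, all the exponents $m_a\ell$ and $m'_jr$ lie between about 4 and 7.

| Quantity | Scaling | Estimate | Data at the unification scale |
|---|---|---|---|
| $m_u/m_c$ | $(\epsilon_1/\epsilon_2)^2$ | 0.0064 | 0.002 |
| $m_c/m_t$ | $\epsilon_2^2$ | 0.0025 | 0.003 |
| $V_{us}$ | $\epsilon_1/\epsilon_2$ | 0.08 | 0.23 |
| $V_{cb}$ | $\epsilon_2$ | 0.05 | 0.04 |
| $V_{ub}$ | $\epsilon_1$ | 0.004 | 0.003 |
| $m_d/m_s$, $m_e/m_\mu$ | $\epsilon_1\eta_1/(\epsilon_2\eta_2)$ | 0.016 | 0.05, 0.005 |
| $m_s/m_b$, $m_\mu/m_\tau$ | $\epsilon_2\eta_2/\eta_3$ | 0.03 | 0.02, 0.06 |

*Table 2: Four parameters give nine quantities to within a factor of about three. The data are rounded values [25].*

**Neutrino masses.** The seesaw operates on brane 1, where the three $\bar\phi_j$ have similar values. The neutrino mass matrix therefore contains neither $\epsilon_i$ nor $\eta_j$. It is anarchic, which gives large mixing angles and a mild mass hierarchy [26], as observed. Because $h_u$ and $h_d$ are on different branes, the $\eta_j$ can steepen the charged fermion spectrum without reducing the lepton mixing. The overall scale requires singlet masses of $10^{14}$–$10^{15}$ GeV, which we take as an input.

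**Dimension-five proton decay.** The two light tens peak on brane 3. No $\bar{\mathbf 5}$ reaches that brane, so the operator $\mathbf{10}\,\mathbf{10}\,\mathbf{10}\,\bar{\mathbf 5}$ cannot be written there. It arises on branes 1 and 2 and from triplet exchange, always with a factor $\epsilon_i\epsilon_j\epsilon_k$.

This factor is $8\times10^{-7}$ for $Q_1Q_1Q_2L$ and $10^{-5}$ for $Q_1Q_2Q_2L$. It comes on top of the family-blind volume factors that are also present in Ref. [1]. The operators are not eliminated, and heavy superpartners are still needed.

## 4 Conclusions

Doublet-triplet splitting by locality does not require Goldstone doublets or the group SU(6). It is enough that the two Higgs doublets lie on opposite sides of a segment with too few doublet partners. Equation (4) then keeps them massless for all brane superpotentials, and for generic ones every other non-MSSM state is massive.

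In SU(5), this works with the same imposed symmetry as Ref. [1], and the geometry also gives a realistic flavor pattern. In SO(10), it works with no imposed symmetry besides the gauge group and supersymmetry, and matter parity survives even though Higgs spinors have vevs.

Several questions remain open. We have not explained the fermion hierarchies in the SO(10) model, or derived either bulk spectrum from a more fundamental theory. Threshold corrections and the proton lifetime depend on the heavy masses and on supersymmetry breaking, and we have not computed them. At low energies, the pseudo-Goldstone relation among the Higgs mass parameters is absent. If supersymmetry breaking is mediated by gravity, Eq. (14) instead points to Higgsinos well below the gravitino mass.

## References

1. H.-C. Cheng, Phys. Rev. D 60 (1999) 075015, hep-ph/9904252.
2. K. Inoue, A. Kakuto and H. Takano, Prog. Theor. Phys. 75 (1986) 664; Z. Berezhiani and G. Dvali, Bull. Lebedev Phys. Inst. 5 (1989) 55.
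3. G. Burdman and Y. Nomura, hep-ph/0210257; Y. Nomura, D. Poland and B. Tweedie, hep-ph/0605014. The latter also discusses missing partner models in a warped dimension.
4. Z. Berezhiani, C. Csáki and L. Randall, Nucl. Phys. B 444 (1995) 61, hep-ph/9501336.
5. M. Bando and T. Kugo, hep-ph/0209088.
6. Z. Tavartkiladze, arXiv:1803.11164.
7. A. Masiero, D. V. Nanopoulos, K. Tamvakis and T. Yanagida, Phys. Lett. B 115 (1982) 380; B. Grinstein, Nucl. Phys. B 206 (1982) 387.
8. K. S. Babu, I. Gogoladze and Z. Tavartkiladze, hep-ph/0612315; see also K. S. Babu, I. Gogoladze, P. Nath and R. M. Syed, arXiv:1112.5387.
9. Z. Berezhiani and Z. Tavartkiladze, Phys. Lett. B 396 (1997) 150.
10. K. S. Babu, J. C. Pati and Z. Tavartkiladze, JHEP 06 (2010) 084.
11. L. J. Hall and Y. Nomura, hep-ph/0103125, building on Y. Kawamura, Prog. Theor. Phys. 105 (2001) 999.
12. M. Kakizaki and M. Yamaguchi, hep-ph/0104103; N. Maru, hep-ph/0108002; N. Haba and N. Maru, hep-ph/0306229.
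13. C. Beasley, J. J. Heckman and C. Vafa, arXiv:0806.0102, Sec. 15.3; L. J. Hall and Y. Nomura, arXiv:0910.2235.
14. KamLAND Collaboration, hep-ex/0212021.
15. R. Barbieri, R. Contino, P. Creminelli, R. Rattazzi and C. A. Scrucca, hep-th/0203039.
16. R. N. Mohapatra, Phys. Rev. D 34 (1986) 3457; S. P. Martin, Phys. Rev. D 46 (1992) 2769.
17. N. Arkani-Hamed, T. Gregoire and J. Wacker, hep-th/0101233.
18. M. A. Luty and W. Taylor, hep-th/9506098.
19. R. Slansky, Phys. Rep. 79 (1981) 1.
20. D. Luna, Mém. Soc. Math. France 33 (1973) 81.
21. M. T. Grisaru, M. Roček and R. von Unge, hep-th/9605149; A. Brignole, hep-th/0001121.
22. G. F. Giudice and A. Masiero, Phys. Lett. B 206 (1988) 480.
23. Z. Chacko, M. A. Luty and E. Pontón, hep-ph/9909248.
24. N. Arkani-Hamed and M. Schmaltz, hep-ph/9903417; D. E. Kaplan and T. M. P. Tait, hep-ph/0110126.
25. S. Antusch and V. Maurer, arXiv:1306.6879.
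26. L. J. Hall, H. Murayama and N. Weiner, hep-ph/9911341.
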